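\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Rational Muffin Tin Orbitals of Optimal Accuracy and Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct minimal orbital sets by rational interpolation of kinked partial waves. Like the muffin-tin orbitals of order $N$ (NMTOs), they require only the kink matrix and its first derivative at $N+1$ real energies. In an energy window which avoids the hard-sphere spectrum, the sets are well conditioned and have no ghost bands. Their error $\delta$ falls exponentially with $N$, at any rate below the best worst-case rate, and their decay length is $O(\ln\ln\delta^{-1})$. In the empty lattice no orthonormal set has a decay length of smaller order, whereas NMTOs need at least order $\ln\delta^{-1}$. The construction assumes neither periodicity nor isolated bands.
\end{abstract}

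\maketitle

A tight-binding description of a solid is useful when a few energy-independent orbitals, $\chi_{RL}({\bf r})$, reproduce the states in a chosen energy window, add no false states to it, and have short range. As usual, $R$ is the site and $L=lm$.

When the bands in the window are entangled with others, these demands compete. The electron gas already shows why. The Fourier transform of a single orbital must be of order one on the shell of wave vectors belonging to the window, and small on the copies of that shell around the other reciprocal-lattice points. If the orbital decays exponentially, its transform is analytic and cannot vanish on those copies. We must therefore accept an error $\delta$, and ask how the decay length $\xi$ and the computational input depend on it.

The NMTO method of Andersen and Saha-Dasgupta \cite{AS,Dev} builds the orbitals from the kinked partial waves $\phi(\varepsilon)$ and the Green matrix $G(\varepsilon)=K(\varepsilon)^{-1}$ on a mesh $\epsilon_0,\dots,\epsilon_N$. Its error is proportional to $p(\varepsilon)\equiv\prod_n(\varepsilon-\epsilon_n)$, with a system-dependent prefactor, and its range grows with $N$. We shall use the more general sets
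\begin{equation}
\chi=\Big[\sum_n c_n\phi(\epsilon_n)G(\epsilon_n)\Big]\Big[\sum_n c_nG(\epsilon_n)\Big]^{-1},
\qquad c_n=\frac{q(\epsilon_n)}{p'(\epsilon_n)},
\label{set}
\end{equation}
where $q$ is a scalar polynomial. The NMTOs have $q=1$. We take $q$ of degree $N$ and positive on the real axis.

Our one spectral assumption is that an interval around the window contains no spectrum of the hard-sphere Hamiltonian, defined below. This is the condition for the normalized kinked partial waves to be regular and screened. We choose the zero and unit of energy so that the interval is $(-1,1)$, and take the window to be $[-b,b]$, with any $0<b<1$.

The change matters already at low order. On the mesh $(-\frac12,0,\frac12)$ the NMTO weights are proportional to $(1,-2,1)$, and they can produce a level at zero when the true spectrum avoids $(-2,2)$. We shall see that with the weights $(9,-8,9)$ this cannot happen.

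To state the general result, let ${\sf K}(\mu)$ be the complete elliptic integral of modulus $\mu$, and let
\[
\Gamma(\mu)=\frac{\pi\,{\sf K}(\sqrt{1-\mu^2})}{2\,{\sf K}(\mu)} .
\]
Throughout, $c$ and $C$ denote positive constants independent of $N$ and of the size of the system.

{\it Fix $0<\alpha<\Gamma(b)$. For every sufficiently large $N$ there are an explicit mesh of at most $N+1$ points and a polynomial $q$, depending only on $b$, $\alpha$ and $N$, such that, with $\delta=e^{-\alpha N}$:}
\begin{enumerate}
\item[(a)] {\it The set (\ref{set}) exists, and its overlap matrix and the inverse are bounded by $C$. Every normalized superposition of states from the window lies within $C\delta$ of its span.}
\item[(b)] {\it Every variational energy in the window lies within $C\delta^2$ of the true spectrum, and conversely. For discrete spectra the levels correspond one to one.}
\item[(c)] {\it The orbitals satisfy}
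\begin{equation}
\big\|e^{|{\bf r}-{\bf R}|/\xi}\chi_{RL}\big\|\le C
\label{decay}
\end{equation}
{\it with $\xi=C\ln N=O(\ln\ln\delta^{-1})$. The L\"owdin-orthonormalized orbitals and their hopping integrals decay on the same scale.}
\end{enumerate}
{\it Neither the exponent nor the order of $\xi$ can be improved, and NMTOs attain neither:}
\begin{enumerate}
\item[(d)] {\it For every mesh of $N+1$ points in $(-1,1)$ there is a finite-level system, satisfying the assumption, with an eigenstate in the window at distance at least $ce^{-\Gamma(b)N}$ from the span of all the kinked partial waves on the mesh.}
\item[(e)] {\it In the empty lattice, orthonormal sets with any fixed number of orbitals per cell, error $\delta\to0$, and a fixed constant in (\ref{decay}) have $\xi\ge c\ln\ln\delta^{-1}$.}
\item[(f)] {\it On any mesh in $(-1,1)$ with $N\ge1$, NMTOs can have ghosts. Their worst-case exponent is at most ${\rm arccosh}(1/b)<\Gamma(b)$. In the empty lattice they have $\xi\ge cN\ge c'\ln\delta^{-1}$ for large $N$, where $\delta$ is their error.}
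\end{enumerate}
For narrow windows the exponents $\Gamma(b)$ and ${\rm arccosh}(1/b)$ behave as $\ln(4/b)$ and $\ln(2/b)$. For $b\to1$ they behave as $\pi^2/\{2\ln[8/(1-b)]\}$ and $\sqrt{2(1-b)}$.

Later NMTO work obtained Wannier functions for isolated bands and Wannier-like functions for metals \cite{Zurek}. Ghosts have been dealt with by changing the active channels \cite{Dev}. Outside scattering theory, disentanglement \cite{SMV} reproduces a window exactly, but the orbitals of least spread can have algebraic tails \cite{DLL}. Cornean {\it et al.} \cite{CGLM} proved that, in generic time-reversal symmetric crystals, exact reproduction is compatible with decay faster than any power, though in general not with exponential decay. They need no hard-sphere assumption. Smearing methods \cite{DL,LC} give up exactness, and the resulting trade-off between fidelity and localization has been studied numerically \cite{LC}. Statements (c) and (e) determine this trade-off for the exponential decay length.

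Several of our tools are borrowed. Removing poles by reweighting Lagrange's formula is the idea behind barycentric rational interpolation \cite{bary}. Zolotarev's elliptic functions are used in eigensolvers \cite{GPTV}, and rational filters have been applied to Schur complements \cite{KXS}. The exponent $\Gamma$ and the use of Blaschke products are classical in rational approximation \cite{Akh,Beck}. Criteria against ghosts in spectral gaps are given in Ref.~\cite{LS}. What we add is a scalar condition which makes a {\em minimal} set ghost-free inside entangled bands, and a solution of it which is optimal in rate and in range at once.

{\it Kinked partial waves.} -- We first put the notions of Ref.~\cite{AS} into operator form. Let $H=-\nabla^2+V$, with $V$ real and uniformly locally square integrable, and let $Q$ be the Sobolev space of square-integrable functions with finite kinetic energy. Matrix elements of $H$ are understood as forms on $Q$. The hard spheres have radii $a_R$ between two positive constants, are separated by at least a fixed distance, and carry active channels of bounded $l$. The active amplitudes of $u\in Q$ are
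\[
(\tau u)_{RL}=\int Y_L^*(\hat r)\,u({\bf R}+a_R\hat r)\,d\hat r .
\]
The trace inequality gives $\|\tau u\|^2\le C\|u\|\,\|u\|_Q$. A bounded right inverse of $\tau$ is provided by functions supported near each sphere.

The hard-sphere Hamiltonian is the restriction of the form $H$ to $Q_0=\ker\tau$. Let $D$ be its inverse. That is, $Df\in Q_0$, and $\langle v|H|Df\rangle=\langle v|f\rangle$ for all $v\in Q_0$. Our assumption is
\begin{equation}
\|D\|\le1 .
\label{gap}
\end{equation}
For $|\varepsilon|<1$, the kinked partial waves and the Hermitian kink matrix are then the unique solution of
\begin{equation}
\tau\phi(\varepsilon)=1,\qquad (H-\varepsilon)\phi(\varepsilon)=-\tau^\dagger K(\varepsilon).
\label{kpw}
\end{equation}
We regard a set of functions as a map from square-summable coefficients to $Q$. Evaluating $\langle\phi(\varepsilon')|H|\phi(\varepsilon)\rangle$ from both sides gives
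\begin{equation}
\langle\phi(\varepsilon')|\phi(\varepsilon)\rangle=\frac{K(\varepsilon)-K(\varepsilon')}{\varepsilon-\varepsilon'}\equiv K[\varepsilon',\varepsilon],
\qquad K[\varepsilon,\varepsilon]=\dot K(\varepsilon).
\label{ov}
\end{equation}
By the definition of $D$, we have $\phi(0)\tau=1-DH$ on $Q$. Hence $\phi(0)$ is bounded into $Q$, and the trace inequality yields $c\le\dot K(0)\le C$. The constants depend only on the bounds on $V$ and on the geometry.

The same definitions apply at a fixed Bloch vector. They also apply to a finite Hermitian matrix $H$, with $\tau$ selecting the active components. The hard-sphere Hamiltonian is then the inactive block.

{\it Rational MTOs.} -- Let $q$ be real and monic of degree $N$, without real zeros. We write $x$ for an energy variable and put
\[
g(x)=\frac{p(x)}{q(x)},\qquad h(x)=x-g(x).
\]
Choose $b<w<\theta<1$, with the mesh in $[-w,w]$. We call $g$ {\em admissible} if
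\begin{equation}
\begin{aligned}
&|g(x)|\le\delta\le\theta-w &&\text{for } |x|\le w,\\
&xg(x)\ge0,\quad x^2-\theta^2\le g(x)^2\le x^2-b^2 &&\text{for } |x|\ge w .
\end{aligned}
\label{adm}
\end{equation}
This implies $|h|\le\theta$ on the real axis.

The three-point example has $q=x^2+\frac15$. It is admissible with $w=\frac12$, $\theta^2=\frac9{10}$ and $\delta=\frac14$. Indeed, $|g|\le5/(12\sqrt3)$ for $|x|\le\frac12$. For $|x|\ge\frac12$ we have $g=x(1-s)$ with $s=9/(20x^2+4)\le1$ and $\frac14\le x^2s\le\frac9{20}$, so that $x^2-g^2=x^2s(2-s)$ lies between $\frac14$ and $\frac9{10}$.

The key step is to replace the number $\varepsilon$ in (\ref{kpw}) by the {\em operator} $h(H)$. This operator nearly equals $H$ on the states of the window, but its spectrum stays inside the hard-sphere gap. We thus define
\[
X=\{u\in Q:\ \langle v|g(H)|u\rangle=0\ \text{for all }v\in Q_0\}.
\]
Since $u-\phi(0)\tau u=DHu$, membership of $X$ means that $u-\phi(0)\tau u=Dh(H)u$. Now $\|Dh(H)\|\le\theta<1$. Therefore $X$ is the span of
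\begin{equation}
\chi=[1-Dh(H)]^{-1}\phi(0),
\label{chi}
\end{equation}
$\tau\chi=1$, and $Q$ is the direct sum of $X$ and $Q_0$. The overlap matrix obeys
\begin{equation}
(1+\theta)^{-2}\dot K(0)\le\langle\chi|\chi\rangle\le(1-\theta)^{-2}\dot K(0).
\label{cond}
\end{equation}
Moreover, $[1-Dh(H)]u=\phi(0)\tau u+Dg(H)u$ for any $u$ in the domain of $H$. Hence
\begin{equation}
\|u-\chi\tau u\|\le\frac{\|g(H)u\|}{1-\theta}.
\label{err}
\end{equation}
Equations (\ref{cond}) and (\ref{err}) give (a) for every admissible $g$. For an eigenstate the error is at most $|p(\varepsilon)|/[(1-\theta)q(\varepsilon)]$. This has the NMTO form, with a prefactor which is now the same for all systems.

We next identify (\ref{chi}) with (\ref{set}). By the definition of $X$, there is a matrix ${\cal K}$ with $g(H)\chi=-\tau^\dagger{\cal K}$. Since $1/g=\sum_nc_n/(x-\epsilon_n)$, the bounded functions $\ell_n(x)=c_ng(x)/(x-\epsilon_n)$ add up to one. Also, $(H-\epsilon_n)\ell_n(H)\chi=-c_n\tau^\dagger{\cal K}$. Uniqueness in (\ref{kpw}) then gives $\ell_n(H)\chi=\phi(\epsilon_n)L_n$ with $L_n=\tau\ell_n(H)\chi$, and so
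\begin{equation}
\chi=\sum_n\phi(\epsilon_n)L_n,\qquad K(\epsilon_n)L_n=c_n{\cal K},\qquad\sum_nL_n=1 .
\label{lag}
\end{equation}
Conversely, any bounded solution of the last two equations has $g(H)\phi(\epsilon_n)L_n=-\ell_n(H)\tau^\dagger{\cal K}$. Summing over $n$ shows that it yields $\chi$.

If the $G(\epsilon_n)$ exist, (\ref{lag}) shows that the Hermitian matrix $\sum_nc_nG(\epsilon_n)$ has the inverse ${\cal K}$, and (\ref{set}) follows. If a mesh point belongs to the spectrum, (\ref{set}) is to be read as (\ref{lag}). In either case,
\begin{equation}
\langle\chi|H-\varepsilon|\chi\rangle=\sum_{n'n}L_{n'}^\dagger\Big\{(\epsilon_n-\varepsilon)K[\epsilon_{n'},\epsilon_n]-K(\epsilon_n)\Big\}L_n ,
\label{mat}
\end{equation}
by (\ref{kpw}) and (\ref{ov}). Only $K$ and $\dot K$ on the mesh are needed. Unlike NMTOs with $N>0$, the orbitals retain kinks, given by ${\cal K}$. They belong to $Q$, which is all that the variational principle requires.

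{\it Energies.} -- Spanning the right states does not by itself exclude ghosts, because the rest of $X$ may mix states from above and below the window. The second line of (\ref{adm}) is designed to prevent this.

Let $\Pi$ be the orthogonal projector on $X$, and let $H_X$ be the variational Hamiltonian, a bounded Hermitian operator on $X$. For $z$ outside the spectrum of $H$, define
\[
S=\frac{g(H)}{H-z},\qquad t_z(x)=x-\frac{g(x)^2}{x-z}.
\]
Both $S$ and $t_z(H)$ are bounded. We claim that, if $\|t_z(H)\|<1$, then $H_X-z$ is invertible and
\begin{equation}
(H_X-z)^{-1}\Pi=(H-z)^{-1}-S\,[1-Dt_z(H)]^{-1}D\,S .
\label{res}
\end{equation}
To see this, apply the right-hand side to a function $f$. The result is $u=(H-z)^{-1}f-Sv$, where $v\in Q_0$ satisfies $\langle v'|H-t_z(H)|v\rangle=\langle v'|Sf\rangle$ for all $v'\in Q_0$. Since $g(H)S=H-t_z(H)$, this says that $u\in X$. For $u'\in X$ we have
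\[
\langle u'|H-z|u\rangle=\langle u'|f\rangle-\langle u'|g(H)|v\rangle=\langle u'|f\rangle .
\]
The normal operator $H_X-z$ is thus onto, hence invertible, and (\ref{res}) holds.

Now take a real $\lambda$ in the window. For $x\ge w$, condition (\ref{adm}) gives
\[
x-\theta\le\frac{g^2}{x+\theta}\le\frac{g^2}{x-\lambda}\le\frac{g^2}{x-b}\le x+b .
\]
With the reflected inequalities for $x\le-w$, we obtain
\begin{equation}
|t_\lambda(x)|\le\theta\qquad\text{for }|x|\ge w .
\label{outer}
\end{equation}
For $|x|\le w$, put
\[
x^\pm=x\pm\frac{g(x)^2}{1\mp x},
\]
and let $x^\pm=x$ elsewhere. Then $t_\lambda(x)\ge1$ exactly when $x<\lambda\le x^+$, and $t_\lambda(x)\le-1$ exactly when $x^-\le\lambda<x$. The spectrum of $H$ in $[-w,w]$ is compact, so (\ref{res}) implies
\begin{equation}
{\rm spec}\,H_X\cap[-b,b]\ \subset\bigcup_{\varepsilon\in{\rm spec}\,H}[\varepsilon^-,\varepsilon^+].
\label{incl}
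\end{equation}
There are therefore no ghosts: each variational energy in the window lies within $\delta_E\equiv\delta^2/(1-w)$ of a true one.

For the converse, let $\varepsilon\in{\rm spec}\,H\cap[-b,b]$, and take $z=\varepsilon+i\eta$ with $\eta=4\delta^2/(1-\theta)$. For $|x|\le w$,
\[
\Big|\frac{g(x)}{x-z}\Big|^2\le\frac{1-\theta}{4\eta},\qquad|t_z(x)|\le\theta+\frac{1-\theta}4 .
\]
For $|x|\ge w$, we have $|g/(x-z)|^2\le s_0\equiv(w+b)/(w-b)$ and $|t_z-t_\varepsilon|\le s_0\eta$. By (\ref{outer}), the displayed bounds therefore hold for all real $x$ once $4s_0\eta\le1-\theta$. The last term in (\ref{res}) then has norm at most $1/(3\eta)$, while $\|(H-z)^{-1}\|=1/\eta$. Hence $H_X$ has spectrum within $3\eta/2=6\delta^2/(1-\theta)$ of $\varepsilon$.

Finally, suppose that $H$ has discrete levels $\varepsilon_1\le\varepsilon_2\le\cdots$ and that there are $M<\infty$ active channels, as at a fixed Bloch vector. Let $\nu$ be the number of hard-sphere levels below the gap, and label the variational levels $\lambda_{\nu+1}\le\dots\le\lambda_{\nu+M}$. Take $z=\lambda$ in the window, different from all true and variational levels.

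The operator $S-1=[\lambda-h(H)](H-\lambda)^{-1}$ is compact on $Q$, so $S$ has Fredholm index zero. It is injective on $Q_0$, because its kernel lies in $X$. Therefore $SQ_0$ has codimension $M$. It is orthogonal to $X$ with respect to the form $H-\lambda$, and this form is nondegenerate on $X$. Thus $Q$ is the direct sum of $X$ and $SQ_0$. Counting negative directions of $H-\lambda$, we find
\[
\#\{\varepsilon_i<\lambda\}=\#\{\lambda_i<\lambda\}+\nu',
\]
where $\nu'$ is the number of negative directions of $H-t_\lambda(H)$ on $Q_0$.

Let $\nu_\pm$ be the number of levels with $\pm t_\lambda(\varepsilon_i)\ge1$. Replacing $t_\lambda$ by zero at these levels leaves an operator of norm less than one, for which the count is $\nu$, by (\ref{gap}). Restoring them adds semidefinite terms of ranks $\nu_\pm$. Hence $\nu-\nu_-\le\nu'\le\nu+\nu_+$, which means that
\begin{equation}
\#\{\varepsilon_i^+<\lambda\}\ \le\ \nu+\#\{\lambda_i<\lambda\}\ \le\ \#\{\varepsilon_i^-\le\lambda\}.
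\label{count}
\end{equation}
Consequently, if either $\varepsilon_i$ or $\lambda_i$ lies in $(-b+\delta_E,b-\delta_E)$, then both exist and $|\lambda_i-\varepsilon_i|\le\delta_E$. This completes (b).

{\it Mesh and weights.} -- We now need an admissible $g$ with $\delta=e^{-\alpha N}$. Short range will require, in addition, that $h$ be pole-free and bounded in a wide region:
\begin{equation}
|h(x)|\le C\quad\text{for complex $x$ with}\quad|{\rm Im}\,x|\le c/\ln N\quad\text{or}\quad|x|\ge C .
\label{strip}
\end{equation}
We take $g=g_0f$. The fixed factor $g_0$ supplies the shape outside the window. The factor $f$ is a product of about $N/\ln N$ elliptic filters, each of degree about $\ln N$. By continuity of $\Gamma$, we can choose $w$, $\theta$, $\alpha_1$ and $\alpha_2$ so that
\[
\alpha<\alpha_1<\alpha_2<\beta\equiv\Gamma(w/\theta).
\]

With Chebyshev polynomials and an odd $d>3$, let
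\[
g_0(x)=\frac{w\,T_d(x/w)}{U+2d},\qquad U\equiv U_{d-1}(x/w).
\]
For $|x|\le w$ we have $|U|\le d$, so $|g_0|\le1$. For real $|x|\ge w$ we have $U\ge\max(d,|x/w|^{d-1})$, so $xg_0>0$. Thus $g_0$ has $d$ simple zeros in $(-w,w)$ and no real poles, and $g_0=x+O(1/x)$ at infinity. The identity $w^2T_d^2=w^2+(x^2-w^2)U^2$ gives
\begin{equation}
\begin{aligned}
g_0^2&\le x^2-w^2+w^2/(9d^2)\le x^2-b^2&&(|x|\ge w),\\
g_0^2&\ge x^2-w^2-4d\,(w/\theta)^{d-3}\ge x^2-\tfrac12(w^2+\theta^2)&&(|x|\ge\theta).
\end{aligned}
\label{g0}
\end{equation}
We fix $d$ so large that the last inequality in each line holds.

For the filters we use Jacobi's function $W_\beta(\sigma)={\rm cd}(2i{\sf K}(\mu)\sigma/\pi,\mu)$, where $\Gamma(\mu)=\beta$. The following facts are standard \cite{Akh}. $W_\beta$ is an even elliptic function of order two, with periods $2\beta$ and $2\pi i$ and poles at $\beta\pm i\pi/2$. It changes sign under $\sigma\to\sigma+i\pi$. It maps the cylinder $0<{\rm Re}\,\sigma<\beta$ conformally onto the plane cut along $[-1,1]$ and along the real half-lines beyond $\pm1/\mu$. These cuts are the images of ${\rm Re}\,\sigma=0$ and ${\rm Re}\,\sigma=\beta$, and the rest of the real axis is the image of ${\rm Im}\,\sigma\in\pi\mathbb Z$. Finally, $W_\beta(0)=1$ and
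\begin{equation}
W_\beta(\sigma)\propto\cosh\sigma\prod_{j\ge1}\prod_\pm\frac{1+e^{-4j\beta\pm2\sigma}}{1+e^{-(4j-2)\beta\pm2\sigma}} .
\label{prod}
\end{equation}

Let $m$ be the least odd integer with $m\ge\ln N/(\alpha_2-\alpha_1)$. The equations
\[
x=w\,W_\beta(\sigma),\qquad y=W_{m\beta}(m\sigma)
\]
define Zolotarev's rational function $y(x)$ of degree $m$. It is real and odd, with a pole at infinity. It sweeps $[-1,1]$ exactly $m$ times on $[-w,w]$, and $|y|\ge1$ on the rest of the real axis. From (\ref{prod}), uniformly for $0\le{\rm Re}\,\sigma\le\beta$,
\begin{equation}
y=\frac{\cosh m\sigma}{1+e^{-2m(\beta-\sigma)}}\,\big[1+O(e^{-2m\beta})\big].
\label{asym}
\end{equation}

Put $J=\lfloor(N+1-d)/(2m)\rfloor$ and $A=e^{m\alpha_1}$. Choose any distinct $y_1,\dots,y_J$ in $(0,1)$ which differ from the values of $|y|$ at the zeros of $g_0$. Our choice is
\begin{equation}
g=g_0f,\qquad f=\prod_{j=1}^J\frac{y^2-y_j^2}{y^2+A^2}.
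\label{filter}
\end{equation}
This $g$ has $d+2mJ\le N+1$ zeros, all simple and in $(-w,w)$. They form the mesh, and the weights are $c_n=1/g'(\epsilon_n)$. There are no real poles and $g\sim x$ at infinity, so the denominator $q$ has the required form. On $[-w,w]$, for large $N$,
\[
|g|\le A^{-2J}=e^{-2\alpha_1mJ}\le e^{-\alpha N}.
\]

To obtain the remaining properties, we bound $f$ in three regions, with $N$ large.

(i) For ${\rm Re}\,\sigma\le\alpha_1/2$, Eq.~(\ref{asym}) gives $|y|^2\le2A$. Each factor of $f$ has modulus at most $(2A+1)/(A^2-2A)\le1$.

(ii) In the compact region $\alpha_1/2\le{\rm Re}\,\sigma\le\alpha_2$, the function ${\rm Im}\,x$ vanishes only for ${\rm Im}\,\sigma\in\pi\mathbb Z$, and by conformality only to first order. If $|{\rm Im}\,x|\le c/m$ with $c$ small, then $m\,{\rm Im}\,\sigma$ is within $\pi/8$ of $\pi\mathbb Z$. So is the argument of $\cosh m\sigma$, and (\ref{asym}) gives ${\rm Re}\,y^2\ge0$. Hence $|y^2-y_j^2|\le|y^2+A^2|$, and again $|f|\le1$.

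(iii) For ${\rm Re}\,\sigma\ge\alpha_2$, Eq.~(\ref{asym}) gives $|y|\ge e^{m\alpha_2}/5$. Each factor is $1+O(N^{-2})$, so $f=1+O(1/N)$. This region contains the real half-lines $|x|\ge\theta$ and the exterior of a fixed disc. Since $f$ is even and $f(\infty)=1$, the function $x^2(f-1)$ is analytic at infinity. The maximum principle then gives $x^2(f-1)=O(1/N)$ throughout the region.

For real $|x|\ge w$ we have $0\le f\le1$. With (\ref{g0}), this gives the sign and the upper bound in (\ref{adm}). The lower bound is trivial for $|x|\le\theta$. For $|x|\ge\theta$ it follows from (\ref{g0}), (iii) and $g^2\ge g_0^2-2x^2(1-f)$. Thus $g$ is admissible. Writing $h=(x-g_0)+g_0(1-f)$ and using (i)--(iii), we obtain (\ref{strip}).

{\it Range.} -- We use the conjugation of Combes and Thomas \cite{CT}. Let $\rho({\bf r})$ be real and bounded, with $|\nabla\rho|\le1$, and constant on and inside each hard sphere. It acts on coefficients through its values at the sites, so that $e^{\kappa\rho}$ commutes with $\tau$. For an operator $F$ and complex $\kappa$, write $F_\kappa=e^{\kappa\rho}Fe^{-\kappa\rho}$.

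As a form on $Q$, the difference $H_\kappa-H$ is $O(|\kappa|)$, uniformly in $\rho$. Choose $\Lambda>0$ with $H+\Lambda\ge1$, and let $Z=(H+\Lambda)^{-1}$. From (\ref{kpw}) and $DH+\phi(0)\tau=1$,
\[
\begin{pmatrix}H&\tau^\dagger\\ \tau&0\end{pmatrix}^{-1}
=\begin{pmatrix}D&\phi(0)\\ \phi(0)^\dagger&K(0)\end{pmatrix}.
\]
Neumann series for this inverse and for $Z$ give, when $|\kappa|\le c$,
\begin{equation}
\|F_\kappa-F\|\le C|\kappa|\qquad\text{for }F=Z,\ D,\ \phi(0),\ K(0).
\label{ct}
\end{equation}

It remains to treat $h(H)=\tilde h(Z)$, where $\tilde h(\zeta)=h(1/\zeta-\Lambda)$. By (\ref{strip}), the rational function $\tilde h$ is bounded by $C$ within a distance $c/\ln N$ of $[0,1]$. By (\ref{ct}), the numerical range of $Z_\kappa$ lies within $C|\kappa|$ of $[0,1]$.

The theorem of Crouzeix and Palencia \cite{CP} states that the norm of a rational function of a bounded operator is at most $1+\sqrt2$ times the supremum of the function on the numerical range, provided that no pole lies in the closure of that range. Therefore $h(H)_\kappa=\tilde h(Z_\kappa)$ is bounded by $C$ in a disc $|\kappa|\le c/\ln N$. It is analytic in $\kappa$, so Schwarz's lemma gives
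\begin{equation}
\|F_\kappa-F\|\le C|\kappa|\ln N\qquad(|\kappa|\le c/\ln N)
\label{ct2}
\end{equation}
for $F=h(H)$.

After decreasing $c$, we have $\|D_\kappa h(H)_\kappa\|\le(1+\theta)/2$. Equation (\ref{chi}) then shows that (\ref{ct2}) holds for $\chi$. The estimate is preserved by adjoints and products. It thus holds for the overlap matrix, and also for
\[
\langle\chi|H|\chi\rangle=-K(0)+\langle\chi-\phi(0)|h(H)|\chi\rangle .
\]
This identity follows from (\ref{kpw}) and the fact that $\chi-\phi(0)$ has its range in $Q_0$. The estimate holds for $\langle\chi|\chi\rangle^{-1/2}$ as well, by Cauchy's formula on a fixed contour around the interval given by (\ref{cond}).

Now start from $\min(|{\bf r}-{\bf R}|,r_0)$ and use disjoint cutoffs to replace it, on each sphere, by its value at the center. This changes the function by a bounded amount and its gradient bound by a constant factor. Dividing by that factor gives an allowed $\rho$. We apply $\chi_\kappa$ to the unit vector $RL$, with $\kappa=c/\ln N$, and let $r_0\to\infty$. The result is (\ref{decay}) with $\xi=C\ln N$. The same step bounds the orthonormalized orbitals, and bounds their hopping integrals by $Ce^{-|{\bf R}-{\bf R}'|/\xi}$. This proves (c).

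{\it The best possible rate.} -- Consider any mesh of $N+1$ points in $(-1,1)$. The map $x=2\zeta/(1+\zeta^2)$ takes the unit disc onto the plane cut along the real half-lines $|x|\ge1$. With $\zeta_n=\zeta(\epsilon_n)$, form the Blaschke product
\[
B=\prod_n\frac{\zeta-\zeta_n}{1-\zeta_n\zeta}.
\]
In the coordinate $x=b\,W_{\Gamma(b)}(\sigma)$, the average of $\ln|B|$ over ${\rm Im}\,\sigma$ vanishes at ${\rm Re}\,\sigma=\Gamma(b)$. By the argument principle, its derivative with respect to ${\rm Re}\,\sigma$ is the number of enclosed zeros, which is at most $N+1$. Hence some $\varepsilon\in[-b,b]$, with image $\zeta_*$, has $|B(\zeta_*)|\ge e^{-(N+1)\Gamma(b)}$.

For arbitrary coefficients $a_n$, let
\[
u(x)=\frac1{\varepsilon-x}-\sum_n\frac{a_n}{\epsilon_n-x}.
\]
The function $(\zeta-\zeta_*)Bu$ is analytic in the closed disc. On the circle its modulus is at most $2|u|$. At $\zeta_*$ its modulus is $|B(\zeta_*)/x'(\zeta_*)|\ge|B(\zeta_*)|/2$. Since $|\zeta_*|\le b$, Cauchy's formula and Schwarz's inequality give
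\begin{equation}
\int_0^\pi\Big|u\Big(\frac1{\cos\vartheta}\Big)\Big|^2\frac{d\vartheta}\pi\ \ge\ \frac{1-b^2}{16}\,e^{-2(N+1)\Gamma(b)} .
\label{hardy}
\end{equation}

Couple one active orbital, with hopping $P^{-1/2}$, to an even number $P$ of inactive levels $x_j=1/\cos[\pi(j-\frac12)/P]$. Assumption (\ref{gap}) holds. The inactive components of $\phi(\varepsilon)$ are $P^{-1/2}/(\varepsilon-x_j)$, and $\|\phi(\varepsilon)\|^2\le1+(1-b)^{-2}$. Adjust the active level so that $\phi(\varepsilon)$ is an eigenvector. Its squared distance from the span of the $\phi(\epsilon_n)$ is at least $\min_aP^{-1}\sum_j|u(x_j)|^2$. As $P\to\infty$, the Gram matrix in this least-squares problem tends to the positive definite one belonging to (\ref{hardy}), so the minima converge. A large $P$ therefore gives (d).

{\it The shortest possible range.} -- Take $V=0$ and a simple cubic lattice of unit spacing, with one active $s$ channel of radius $a<\frac12$ per site. Here we use the unscaled energy $k^2$. By Poincar\'e's inequality in each cell, the hard-sphere spectrum starts at a positive energy. An interval $(0,E_0)$ with $E_0\le1$ can thus play the role of $(-1,1)$, and (a)--(c) apply to any smaller concentric window.

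Consider any $M$ orbitals whose lattice translates are orthonormal, which span the window with error $\delta$, and which satisfy (\ref{decay}) with constant $C_0$. We may assume $\xi\ge1$. Let $\hat\chi_j({\bf k})=\int e^{-i{\bf k}\cdot{\bf r}}\chi_j\,d^3r$. For ${\bf k}=(k,0,0)$, the squared distance of the plane wave from the span of the Bloch sums is
\[
\Phi(k)=1-\sum_{j=1}^M\hat\chi_j(k)\,\hat\chi_j(k^*)^* .
\]
By (\ref{decay}) and Schwarz's inequality, $\Phi$ is analytic for $|{\rm Im}\,k|\le\eta\equiv1/(2\xi)$, and is bounded there by $\Phi_0=1+8\pi MC_0^2\xi^3$.

We have $0\le\Phi\le\delta^2$ on the interval $I\subset(0,1)$ where $k^2$ lies in the window. Let $k_0$ be its midpoint. The plane waves $k_0+2\pi j$, with $j=1,\dots,2M$, are orthonormal in the cell and share a Bloch vector. By Bessel's inequality, one of them, $k_1$, has $\Phi(k_1)\ge\frac12$.

Let $\omega$ be the harmonic measure of $I$ in the strip slit along $I$. At $k_0+i\eta/2$ it is at least a constant, because $\eta\le\frac12$ and $I$ is fixed. Go from there horizontally to $k_1+i\eta/2$ and then down to $k_1$. This path has length at most $CM$ and stays at least $\eta/2$ from the boundary. Harnack's inequality along it gives $\omega(k_1)\ge ce^{-CM\xi}$. The two-constants theorem \cite{Rans}, $|\Phi|\le\delta^{2\omega}\Phi_0^{1-\omega}$, now yields
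\begin{equation}
\ln\delta^{-1}\le Ce^{CM\xi}\ln(2\Phi_0).
\end{equation}
Taking another logarithm proves (e).

{\it Comparison with NMTOs.} -- By (\ref{kpw}), $\phi(\varepsilon)G(\varepsilon)=(\varepsilon-H)^{-1}\tau^\dagger$. The NMTOs therefore span the range of $p(H)^{-1}\tau^\dagger$.

Consider first a two-level system with one active orbital. Let its eigenstates $\Psi_{1,2}$ have energies $E_{1,2}$ and active amplitudes $\sqrt{\omega_{1,2}}$, where $\omega_1+\omega_2=1$. The hard-sphere level is $\omega_2E_1+\omega_1E_2$, and the NMTO is proportional to $\sum_i\sqrt{\omega_i}\,\Psi_i/p(E_i)$.

Choose $E_1=-2$ and $\omega_1/\omega_2=E_2\,p(-2)^2/[2p(E_2)^2]$. The variational energy is then exactly zero. For $N\ge1$ and $E_2\to\infty$, the hard-sphere level tends to $-2$. Thus (\ref{gap}) holds, no true level lies in $(-2,2)$, and the NMTO gives a ghost at the center of the window.

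Next choose $E_2=1+1/N$, and let $E_1$ maximize $|p|$ on $[-b,b]$. The weights $\omega_2/\omega_1=(E_2-1)/(1-E_1)$ put the hard-sphere level at 1. By the extremal property of Chebyshev polynomials, the angle between the NMTO and $\Psi_1$ has tangent
\[
\sqrt{\frac{\omega_2}{\omega_1}}\,\Big|\frac{p(E_1)}{p(E_2)}\Big|
\ge\frac{(2N)^{-1/2}}{T_{N+1}(E_2/b)}\ge cN^{-1/2}e^{-N{\rm arccosh}(1/b)} .
\]
Up to a factor $2\pi$, ${\rm arccosh}(1/b)$ is the conformal modulus of the ring between $[-b,b]$ and the confocal ellipse through $\pm1$. This ring is a proper part of the doubly cut plane, whose modulus is $\Gamma(b)$ in the same units. Hence ${\rm arccosh}(1/b)<\Gamma(b)$.

Finally, return to the empty lattice, with any mesh in $(0,E_0)$. At each Bloch vector, the plane-wave coefficients of the NMTO are proportional to $\gamma({\bf k}+{\bf G})$, where $\gamma({\bf k})=j_0(ka)/p(k^2)$ and ${\bf G}$ runs over the reciprocal lattice. Any orbital whose translates form an orthonormal basis of the NMTO space therefore satisfies
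\begin{equation}
\hat\chi({\bf k})\,\hat\chi({\bf k}^*)^*\sum_{\bf G}\gamma({\bf k}+{\bf G})^2=\gamma({\bf k})^2 .
\label{gauge}
\end{equation}
If (\ref{decay}) holds with any finite constant, this identity continues analytically along the first axis, to the disc $|k-\pi|<\min(1/\xi,\frac12)$ around the zone-boundary point ${\bf k}_X=(\pi,0,0)$.

Put $k=\pi+\zeta/\Sigma$, where $\Sigma=\sum_n(\pi^2-\epsilon_n)^{-1}\ge cN$. As $N\to\infty$, uniformly in the mesh and for bounded $\zeta$,
\[
p(\pi^2)^2\sum_{\bf G}\gamma({\bf k}+{\bf G})^2\ \longrightarrow\ 2j_0(\pi a)^2\cosh4\pi\zeta .
\]
Indeed, $p((\pi\pm\zeta/\Sigma)^2)/p(\pi^2)\to e^{\pm2\pi\zeta}$ for the two waves which are degenerate at ${\bf k}_X$. Every other term has $|{\bf k}_X+{\bf G}|^2\ge5\pi^2$ and is bounded by $C(2\pi^2/|{\bf k}_X+{\bf G}|^2)^{2N+2}$, so their sum tends to zero.

By Hurwitz's theorem, the sum in (\ref{gauge}) vanishes near $\zeta=i/8$, where the right-hand side does not. That point must lie outside the disc, and so $\xi\ge cN$. The same argument with first powers of $\gamma$ applies to the NMTO before orthonormalization. Furthermore, $\max|p|\ge e^{-CN}$ on the window, while $|p((2\pi-k)^2)|\le e^{CN}$ and $j_0((2\pi-k)a)\ge j_0(2\pi a)>0$ for $k\in I$. At some $k\in I$, the unwanted wave $k-2\pi$ thus has relative amplitude at least $e^{-CN}$. Hence $N\ge c\ln\delta^{-1}$, which completes (f).

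{\it Scope.} -- The proofs concern exact kinked partial waves. For non-overlapping muffin-tin wells, these and the kink matrix are supplied by screened scattering theory \cite{AS}. For overlapping wells that theory is correct to first order in the overlap, and we have not estimated the additional error. Assumption (\ref{gap}) restricts the choice of active channels and radii. The exponent $\Gamma(b)$ is a worst-case optimum over systems satisfying (\ref{gap}), finite-level ones included, and a particular system may allow faster convergence. The mesh is prescribed by (\ref{filter}), the constants have not been optimized, and no numerical tests are reported. Equations (\ref{cond}), (\ref{err}), (\ref{incl}) and (\ref{count}) do not need large $N$: they hold whenever the scalar condition (\ref{adm}) does.

In conclusion, new mesh points and scalar weights turn the NMTO construction into one with uniform guarantees. From the same kind of scattering data we obtain a minimal set which (1) is always well conditioned, (2) has no ghosts in the window, (3) converges at any rate below the best worst-case rate, and (4) has a decay length growing only as the double logarithm of the inverse error, the slowest growth possible in general.

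\end{document}
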